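\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\knr}{k^{\mathrm{nr}}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\Cb}{\bar{C}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\red}{red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Cubic surfaces reducing to a cone]{A short proof of Bright's theorem on cubic surfaces reducing to a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

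\begin{document}

\begin{abstract}
Consider a smooth cubic surface over a $p$-adic field, $p \neq 3$, which
reduces to a cone over a smooth cubic curve. Under a mild condition at the
vertex, Bright showed that its Brauer group modulo constants embeds both in
$(\Z/3\Z)^2$ and in the corresponding group of a plane section. We obtain his
theorem in full by comparing the indices in one chain of lattices, using the
pigeonhole principle for the essential inequality. We also derive its
consequences for evaluation maps and for the Brauer--Manin obstruction.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $Y$ is a smooth cubic surface over a number field $L$. An adelic
point $(P_v)$ of $Y$ which comes from a rational point satisfies
\begin{equation}\label{eq:bm}
\sum_v \inv_v \A(P_v) = 0 \qquad \text{for all } \A \in \Br Y .
\end{equation}
If $Y$ has adelic points but none satisfies~\eqref{eq:bm}, one speaks of a
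Brauer--Manin obstruction to the Hasse principle. The obstruction can be ruled
out by finding one place at which the local invariants vary freely.

For diagonal cubic surfaces, Colliot-Th\'el\`ene, Kanevsky and
Sansuc~\cite{CTKS} found such places among those where the reduction is a cone.
Their method was to restrict to a plane section and use Lichtenbaum's duality.
Bright~\cite{Bright} replaced diagonality by a condition at the vertex of the
cone; his main theorem is Theorem~\ref{thm:cone} below. He later studied more
general cones by means of Gabber's purity theorem and proper base
change~\cite{BrightBad}. That approach assumes a regular model, and the
model~\eqref{eq:cone} considered here is regular only when $s=1$.

This article gives a shorter proof of Theorem~\ref{thm:cone}. Two ideas are kept
from~\cite{Bright}. The first is that, after a cube root of a uniformiser is
adjoined, the surface reduces to a cyclic triple cover of the plane, with
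inertia acting through the covering group. The second is that Brauer classes can
be detected in the Picard group of the branch curve.

From there, the proof in~\cite{Bright} locates the reductions of the 27 lines
over the nine flexes, and uses the 45 tritangent planes to show that the inertia
orbits are coplanar. It then quotes Swinnerton-Dyer's calculation of $\H^1$ for
that configuration~\cite[Lemma~5]{SD}, and concludes with several
inflation--restriction arguments and the vanishing of $\H^2$ of an auxiliary
module. We replace all of this by the index count of Proposition~\ref{prop:count}
and the elementary Lemma~\ref{lem:cocycle}. No line has to be located: it is
enough that at most three of the 27 pass through any point. We also dispense
with Grothendieck's theorem on specialisation of Picard groups and with
intersection theory on the singular cone.

The determinant calculation in Proposition~\ref{prop:count} is of a familiar
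kind. Compare Bogomolov and Prokhorov~\cite{BP}, who express $\H^1(G,\Pic S)$,
for a group $G$ of prime order acting on a rational surface $S$, in terms of the
genus of the fixed curve; see also Shinder~\cite{Shinder}. We do not use their
results. The point here is that the determinant and the pigeonhole principle give
matching bounds, and so determine the kernel of restriction to the curve.

The article~\cite{Bright} also treats places of good reduction. That separate
result, which was already known for cubic surfaces, is neither used nor reproved
here.

\subsection{Background}\label{sec:background}

Over an algebraically closed field of any characteristic, a smooth cubic surface
is the blow-up of the plane in six points and contains exactly 27 lines. Its
Picard group is free of rank $7$, is generated by the lines, and is unimodular
for the intersection form: see~\cite[Chapter~IV]{Manin}. We write $h$ for the
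class of a plane section and put $\deg D = D \cdot h$.

Let $V$ be a smooth cubic surface or smooth plane cubic curve over a field $K$
of characteristic zero, and $\bar V$ its base change to an algebraic closure.
Then $\Br \bar V=0$, so the Hochschild--Serre spectral sequence gives an
injection
\begin{equation}\label{eq:hs}
\Br V / \Br K \hookrightarrow \H^1(K, \Pic \bar V),
\end{equation}
functorial in $V$ and $K$; the quotient is by the image of $\Br K$, the constant
classes. It is bijective for $p$-adic fields and number fields, for which
$\H^3(K,\bar K^\times)=0$. See~\cite{Skorobogatov} for this material. The maximal
unramified extension of a $p$-adic field has trivial Brauer
group~\cite[X, \S 7]{Serre}.

From group cohomology we need only the following standard observation.

\begin{lemma}\label{lem:cocycle}
Let $G$ be a profinite group, $M$ a torsion-free discrete $G$-module, and
$\Sigma \subseteq G$ a subset with $M^\Sigma = M^G$. A continuous cocycle
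$c \colon G \to M$ which agrees with a coboundary on $\Sigma$ is a coboundary.
\end{lemma}
\begin{proof}
We may assume that $c$ vanishes on $\Sigma$. As $\H^1(G,M)$ is torsion, there
are $n \ge 1$ and $D \in M$ with $n c_\gamma = \gamma D - D$ for all
$\gamma \in G$. Then $D \in M^\Sigma = M^G$, so $nc=0$ and hence $c=0$.
\end{proof}

\subsection{Notation}

We fix a prime $p \neq 3$ and a finite extension $k$ of $\Q_p$, with valuation
ring $\O$, uniformiser $\pi$ and residue field $\F$. Inside an algebraic closure
$\kb$ lies the maximal unramified extension $\knr$, and $I = \Gal(\kb/\knr)$ is
the inertia group. A tilde denotes reduction to $\bar\F$.

\subsection{Reduction of divisor classes}\label{sec:reduction}

Let $\mathcal{V}$ be a smooth projective scheme, with geometrically integral
fibres, over the valuation ring of a finite extension of $k$. Write $V$ for its
generic fibre and $\tilde V$ for its geometric special fibre. Since
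$\mathcal{V}$ is regular and its special fibre is a principal prime divisor,
$\Pic \mathcal{V} \to \Pic V$ is bijective. Extending line bundles and
restricting them to the special fibre, over all finite extensions of the base,
therefore defines a homomorphism
\[
\red \colon \Pic \bar V \to \Pic \tilde V .
\]
By construction it commutes with pull-back along morphisms of such schemes. It
sends the class of a point on a curve, or of a line on a surface, to the class
of the reduced point or line. On surfaces it preserves intersection numbers,
because Euler characteristics are constant in flat projective families.

\section{Cyclic cubic surfaces}\label{sec:cyclic}

In this section the ground field is algebraically closed, of characteristic
different from $3$. Let $f$ define a smooth plane cubic, let $a \neq 0$, and put
\[
S = \{ f(X_0,X_1,X_2) + aT^3 = 0 \} \subset \P^3, \qquad E = S \cap \{T=0\}.
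\]
The surface $S$ is smooth, since a singular point would have $3aT^2=0$ and so be
singular on $E$. Let $\tau$ be an automorphism of $S$ multiplying $T$ by a
primitive cube root of unity. Write $M = \Pic S$, and let $M_0 \cong \Z^6$ be the
subgroup of classes of degree zero.

\begin{proposition}\label{prop:count}
The classes in $M$ fixed by $\tau$ are the multiples of $h$. The restriction map
$M_0 \to \Pic E$ has kernel $(\tau-1)M$, and its image is isomorphic to
$(\Z/3\Z)^2$.
\end{proposition}
\begin{proof}
The projection $q \colon S \to \P^2$ which forgets $T$ is the quotient by
$\langle\tau\rangle$, and pulls a line back to $h$. So, for $D \in M$,
\begin{equation}\label{eq:norm}
D + \tau D + \tau^2 D = q^* q_* D = (\deg D)\, h .
\end{equation}
If $\tau D = D$, then $3D = (\deg D)h$. Intersecting with a line shows that $3$
divides $\deg D$, and so $D \in \Z h$. This proves the first statement.

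Let $N$ be the kernel of $M_0 \to \Pic E$. Since $\tau$ preserves degrees and
fixes $E$ pointwise, we have a chain
\[
(\tau-1)M_0 \subseteq (\tau-1)M \subseteq N \subseteq M_0 .
\]

\emph{The whole chain has index $27$.} By~\eqref{eq:norm}, we have
$(\tau-1)^2 = -3\tau$ on $M_0$. As $M_0$ has rank $6$, the determinant of
$\tau-1$ on $M_0$ is $\pm 3^3$.

\emph{The first step has index $3$.} The kernel of $\tau-1$ on $M$ is $\Z h$, so
\[
(\tau-1)M/(\tau-1)M_0 \cong M/(M_0+\Z h).
\]
The degree identifies this group with $\Z/3\Z$, since a line has degree $1$ and
$h$ has degree $3$.

\emph{The last step has index at least $9$.} Each of the 27 lines meets the
plane section $E$ transversally in one point. At most three lines of $S$ pass
through a given point, because they all lie in the tangent plane there. So at
least nine points of $E$ occur. Distinct points on a curve of genus $1$ are
linearly inequivalent. Hence, for a fixed line $\ell_0$ and a varying line
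$\ell$, the classes $\ell-\ell_0 \in M_0$ have at least nine different
restrictions to $E$.

Since $27 = 3 \cdot 9$, it follows that $N = (\tau-1)M$ and that $M_0/N$ has
order $9$. Finally, $M_0/N$ is killed by $3$, as
$3M_0 = (\tau-1)^2M_0 \subseteq N$.
\end{proof}

\section{Reduction to a cone}

Let $X \subset \P^3_k$ be a smooth cubic surface with equation
\begin{equation}\label{eq:cone}
f(X_0,X_1,X_2) + \pi^s g(X_0,X_1,X_2,X_3) = 0 ,
\end{equation}
where $s>0$, the cubic forms $f$ and $g$ have coefficients in $\O$, and
$\tilde f$ defines a smooth plane curve $E$ over $\bar\F$. The reduction of $X$
is a cone with vertex $(0:0:0:1)$. Following Bright, we call a plane section $C$
of $X$ \emph{good} if it is cut out by a plane over $k$ whose reduction avoids
the vertex.

Such a plane is defined by a form $X_3 + \lambda(X_0,X_1,X_2)$ with coefficients
in $\O$. Taking this form as the new coordinate $X_3$ changes none of $f$, $s$
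and $g(0,0,0,1)$. So any given good section may be assumed to be
$C = X \cap \{X_3=0\}$. It then has the smooth model
\[
\mathcal{C} = \{ f + \pi^s g(X_0,X_1,X_2,0) = 0 \} \subset \P^2_{\O},
\]
whose geometric special fibre is $E$.

\begin{theorem}[{Bright~\cite[Theorem~3.2]{Bright}}]\label{thm:cone}
Let $X$ be as in~\eqref{eq:cone}, and assume that $g(0,0,0,1) \in \O^\times$ and
$3 \nmid s$. Then
\begin{enumerate}
\item\label{h0} $\H^0(k,\Pic\Xb) = \Z h$;
\item\label{h1} the group $\Br X/\Br k \cong \H^1(k,\Pic\Xb)$ is isomorphic to
$0$, $\Z/3\Z$ or $(\Z/3\Z)^2$;
\item\label{split} every class in $\Br X$ becomes zero over $\knr(\pi^{1/3})$;
\item\label{inj} for every good plane section $C$, the restriction map
$\Br X/\Br k \to \Br C/\Br k$ is injective.
\end{enumerate}
\end{theorem}

We first give the two arithmetic consequences, also due to Bright. They use
Lichtenbaum's theorem~\cite{Lichtenbaum}, which plays no part in the proof of
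Theorem~\ref{thm:cone}. It states that, for a smooth, projective, geometrically
integral curve $C$ over $k$, evaluation induces a bilinear pairing
$\Pic C \times \Br C \to \Q/\Z$, and that no non-zero element of $\Br C$ is
orthogonal to all of $\Pic C$.

\begin{proposition}\label{prop:surj}
Under the hypotheses of Theorem~\ref{thm:cone}, let
$\A_1,\dotsc,\A_n \in \Br X$ be linearly independent over $\F_3$ modulo $\Br k$,
and let $Q \in X(k)$. Then
\[
P \mapsto \bigl( \inv \A_i(P) - \inv \A_i(Q) \bigr)_{1 \le i \le n}
\]
maps $X(k)$ onto $(\frac13\Z/\Z)^n$.
\end{proposition}
\begin{proof}
The values lie in this group because each $3\A_i$ is constant. A good section
$C$ has a $k$-point, by the Hasse--Weil bound and Hensel's lemma. Changing $Q$
only translates the map, so assume that $Q \in C(k)$, and subtract constants so
that $\A_i(Q)=0$. Under the bijection $P \mapsto [P-Q]$ from $C(k)$ to
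$\Pic^0 C$, the restriction of our map to $C(k)$ is a homomorphism. If it were
not onto, some non-trivial $\F_3$-linear combination of the $\A_i$ would be
orthogonal to $\Pic^0 C \oplus \Z[Q] = \Pic C$. By Lichtenbaum's theorem it would
vanish in $\Br C$, contradicting part~(\ref{inj}).
\end{proof}

\begin{proposition}\label{prop:global}
Let $Y$ be a smooth cubic surface over a number field $L$. Suppose that
$Y_{L_v}$ satisfies the hypotheses of Theorem~\ref{thm:cone} at some finite
place $v \nmid 3$. If $Y$ has an adelic point, then it has one
satisfying~\eqref{eq:bm}.
\end{proposition}
\begin{proof}
The geometric Picard groups of $Y$ and $Y_{L_v}$ coincide. By part~(\ref{h0}), a
class fixed by a decomposition group at $v$ is a multiple of $h$, and so is fixed
by $\Gal(\bar L/L)$. Lemma~\ref{lem:cocycle} and~\eqref{eq:hs} now show that
$\Br Y/\Br L$ injects into $\Br Y_{L_v}/\Br L_v$. It is therefore a finite
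$\F_3$-vector space; let $\A_1,\dotsc,\A_n$ represent a basis. For an adelic
point $(Q_w)$, the sums $\sum_w \inv_w \A_i(Q_w)$ lie in $\frac13\Z/\Z$, by
reciprocity applied to the constant classes $3\A_i$. By
Proposition~\ref{prop:surj}, a change of $Q_v$ makes all these sums zero.
\end{proof}

\begin{remark}
The arXiv version of~\cite{Bright} obtains the injectivity in this proof by
inflation--restriction, although a decomposition group need not be normal.
Lemma~\ref{lem:cocycle} requires no normality.
\end{remark}

We turn to the proof of Theorem~\ref{thm:cone}. Assume its hypotheses, and take
$C = X \cap \{X_3=0\}$. Put $t = (\pi^{1/3})^s$ and $a = g(0,0,0,1)$, and let
$S$ be the cyclic cubic surface $\tilde f + \tilde a T^3=0$ over $\bar\F$. The
substitution in the next lemma is the one used in~\cite{Bright}.

\begin{lemma}\label{lem:transfer}
There is an isomorphism $\rho \colon \Pic\Xb \to \Pic S$, preserving $h$ and
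intersection numbers, such that
\begin{enumerate}
\item[(a)] $\rho(D)|_E = \red(D|_{\Cb})$ for all $D \in \Pic\Xb$;
\item[(b)] $\rho$ carries the action of $\gamma \in I$ to that of the
automorphism $T \mapsto \tilde\zeta T$ of $S$, where $\zeta$ is the cube root of
unity $t/\gamma(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over the valuation ring of $k(t)$, consider the surface
\[
\mathcal{S} \colon \quad f(X_0,X_1,X_2) + g(tX_0,tX_1,tX_2,T) = 0 .
\]
Since $t^3=\pi^s$, the map $\phi(x_0:x_1:x_2:x_3) = (x_0:x_1:x_2:tx_3)$
identifies $\Xb$ with its geometric generic fibre. Its geometric special fibre
is $S$, so $\mathcal{S}$ is smooth. Put $\rho = \red \circ\, \phi_*$. This map
preserves $h$ and intersection numbers. Its source and target are unimodular
lattices of the same rank, so comparing Gram determinants shows that it is an
isomorphism.

The section $T=0$ of $\mathcal{S}$ is the base change of $\mathcal{C}$, and
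$\phi$ is the identity on $\Cb$. Since reduction commutes with restriction, this
gives~(a).

For $P \in X(\kb)$ and $\gamma \in I$, the point $\phi(\gamma P)$ is obtained
from $\gamma(\phi(P))$ by multiplying the last coordinate by $\zeta$. Moreover
$\gamma(\phi(P))$ has the same reduction as $\phi(P)$. Applying this to the
points of a line proves~(b) for the classes of lines, and these generate
$\Pic\Xb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Identify $\Pic\Xb$ with $M = \Pic S$ by $\rho$. As $3 \nmid s$, we have
$t \notin \knr$, so some $\sigma \in I$ moves $t$. By
Lemma~\ref{lem:transfer}(b), and since $p \neq 3$, it acts on $M$ as an
automorphism $\tau$ of the kind considered in Section~\ref{sec:cyclic}.
Proposition~\ref{prop:count} gives $M^\sigma = \Z h$, which proves
part~(\ref{h0}).

Let $K = \knr(\pi^{1/3})$. The group $\Gal(\kb/K)$ lies in $I$ and fixes $t$, so
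it acts trivially on the torsion-free group $M$. Hence $\H^1(K,M)=0$. Also
$\Br K=0$, because $K$ is the maximal unramified extension of $k(\pi^{1/3})$.
By~\eqref{eq:hs} we get $\Br X_K=0$, which proves part~(\ref{split}).

For the other two parts, consider the composite
\[
e \colon \H^1(k,\Pic\Xb) \longrightarrow \H^1(k,\Pic\Cb) \longrightarrow \Pic E,
\]
in which the second map sends a cocycle $b$ to $\red(b_\sigma)$. That map kills
coboundaries, since a point of $\Cb$ and its image under $\sigma$ have the same
reduction. Let $c$ be a cocycle with values in $M$. Its degree is a continuous
homomorphism $\Gal(\kb/k) \to \Z$, hence zero, so $c_\sigma \in M_0$. By
Lemma~\ref{lem:transfer}(a),
\[
e([c]) = c_\sigma|_E .
\]
Proposition~\ref{prop:count} now shows that $e$ takes values in a group
isomorphic to $(\Z/3\Z)^2$, and that $e([c])=0$ only if
$c_\sigma \in (\sigma-1)M$. In that case $c$ is a coboundary, by
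Lemma~\ref{lem:cocycle} with $\Sigma=\{\sigma\}$. So $e$ is injective, and
therefore so is the first map in its definition. In view of~\eqref{eq:hs}, this
proves parts~(\ref{h1}) and~(\ref{inj}).
\end{proof}

\end{document}
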